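\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Pc}{\check{\mathscr{P}}}
\newcommand{\Cu}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Fl}{\mathscr{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
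\DeclareMathOperator{\Ext}{Ext}

\title{Homotopy formulas in moderate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A26, 32A27, 32C30, 32C35, 46M18}
\keywords{moderate cohomology, homotopy formula, residue current, coherent ideal sheaf, splitting}

\begin{document}

\begin{abstract}
Let $\J$ be a coherent ideal sheaf. We prove a $\debar$-homotopy formula, with one continuous
linear operator, for all currents annihilated by $\J$. For currents of a given order we obtain
the homotopy as an explicit integral. It follows that both terms in the Dickenstein-Sessa
decomposition have integral representations, and that they can be chosen to depend continuously
and linearly on the current, globally on any complex manifold.
\end{abstract}

\maketitle

\section{Introduction}
Let $M\subset\C^N$ be a pseudoconvex domain and let $\J\neq 0$ be a coherent ideal sheaf on $M$
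with zero set $Y$. We write $\Cu^{p,q}$ for the sheaf of $(p,q)$-currents and $\Cu^{p,q}_\J$ for
the subsheaf of those annihilated by $\J$. Suppose for the moment that $Y$ has pure codimension
$\kappa$. By the theorem of Dickenstein and Sessa, \cite{DS,DS2}, in the form found in
\cite{Bj,ANoe}, a $\debar$-closed section $\mu$ of $\Cu_\J^{p,\kappa}$ can locally be written
\begin{equation}\label{DS}
\mu=\nu+\debar\tau,\qquad \J\nu=\J\tau=0,
\end{equation}
with a unique Coleff-Herrera current $\nu$ supported in $Y$.

In \cite{SK}, Samuelsson Kalm found a formula for $\nu$. Given $M'\Subset M$ he constructed an
integral operator $\Pc\colon\Cu^{p,q}(M)\to\Cu_\J^{p,q}(M')$ from the residue current $R$ of
Andersson and Wulcan, \cite{AW}, and proved that $\nu=\Pc\mu$ in $M'$. He also obtained a homotopy
formula $\mu=\debar\check\K\mu+\check\K\debar\mu+\Pc\mu$. However, $\check\K$ is defined only on
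pseudomeromorphic currents, and it is shown to preserve annihilation by $\J$ only on a smaller
sheaf $\mathscr{B}_\J$. This excludes already the antiholomorphic derivatives of a point mass,
and so it does not produce $\tau$ for a general $\mu$.

Our main result removes the restriction on $\mu$. No condition is imposed on the singularities
of $Y$, on the dimensions of its components, or on embedded components of $\J$.

\begin{theorem}\label{main}
Given $\J$ and $M'\Subset M$ there is a continuous linear operator
$\K\colon\Cu^{p,q}(M)\to\Cu^{p,q-1}(M')$ that maps $\Cu_\J^{p,q}(M)$ to $\Cu_\J^{p,q-1}(M')$ and
is such that
\begin{equation}\label{hom}
\mu_{\restriction_{M'}}=\debar\K\mu+\K\debar\mu+\Pc\mu
\end{equation}
for all $p$, $q$ and all $\mu\in\Cu_\J^{p,q}(M)$.
\end{theorem}

The construction of $\K$ involves a splitting theorem for Fr\'echet spaces, and we do not have a
closed expression for its kernel. If the operator is allowed to depend on the order of the
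current, then we do have one.

\begin{theorem}\label{explicit}
Given $\J$ and $M'\Subset M$ there are a constant $c$ and, for each $m\geq0$, an explicit integral
operator $\K_m$ with the following properties. It maps every $(p,q)$-current of order at most
$m+1$ in $M$ to a current in $\Cu_\J^{p,q-1}(M')$ of order at most $m+c$, and \eqref{hom} holds
with $\K=\K_m$ for all $\mu\in\Cu_\J^{p,q}(M)$ of order at most $m$.
\end{theorem}

See \eqref{T} below for the formula. Since a current has finite order after a slight shrinking of
$M$, we get \eqref{DS} for any $\mu$ with $\nu=\Pc\mu$ and $\tau=\K_m\mu$. Just like $\Pc$, the
operator $\K_m$ takes values in $\Cu_\J$ whether or not its argument is annihilated by $\J$. For
operators with this property the dependence on $m$ is unavoidable.

\begin{proposition}\label{sharp}
If $Y\cap M'\neq\emptyset$, then no operator $\K$ as in Theorem~\ref{main} maps all currents in
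$M$ to currents annihilated by $\J$.
\end{proposition}

In the degree of \eqref{DS} there is no need to shrink the domain, or to assume pseudoconvexity.

\begin{corollary}\label{global}
Let $M$ be any complex manifold and $\J\subset\hol_M$ a coherent ideal sheaf whose zero set has
pure codimension $\kappa\geq1$. There are continuous linear maps $\mu\mapsto\nu$ and
$\mu\mapsto\tau$, defined on the $\debar$-closed currents in $\Cu_\J^{p,\kappa}(M)$, such that
\eqref{DS} holds on all of $M$.
\end{corollary}

We also show, in Proposition~\ref{PM}, that $\J\check\K\mu=0$ for every pseudomeromorphic $\mu$.
This answers a question in \cite[Section~3]{SK}.

\smallskip

Andersson and Wulcan, \cite{AWreg}, have generalized \eqref{DS} within the class of
pseudomeromorphic currents, and Andersson and L\"ark\"ang, \cite[Section~7]{AL}, have a Koppelman
formula for currents on the regular part of a non-reduced space. The use of Taylor expansions in
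$\bar\zeta$ in the proof of Theorem~\ref{explicit} comes from Andersson's work on division
problems, \cite{Asm,Aflat}. He applies it to currents of bounded order in
\cite[Section~2.3]{ANoe}. By alternating such divisions with solutions of $\debar$-equations one
can also reach a current $\tau$, again by a procedure that depends on the order of $\mu$.

The main work in this paper is to remove that dependence. Dually, we need a continuous homotopy
on smooth forms with values in $\hol/\J$. For locally free sheaves the splitting of the Dolbeault
complex was studied by Palamodov, \cite{Pa}. In our case the forms carry infinitely many
derivatives transversal to $Y$, and the standard splitting theorem does not apply. We filter them
by the order of vanishing in the antiholomorphic directions, and we show that $\debar$ can be
solved with a loss of vanishing order that does not depend on the form. The scheme of splitting
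along a filtration is in the spirit of Doma\'nski and Vogt, \cite{DV}, and the use of the
properties $(DN)$ and $(\Omega)$ in analytic geometry follows Bierstone and Schwarz, \cite{BS}.
Our filtration is not given by coherent real analytic sheaves, because the branches of $Y$ vary
from point to point. We handle this by a variant of Merrien's semicoherent sheaves, \cite{Me}.

\section{Residue currents and ideals of smooth functions}
Since $\debar$ acts coefficientwise with respect to the holomorphic differentials, we take $p=N$
from now on, so that currents act on the spaces $\D^{0,q}$ of test forms. If $T$ is an operator on
test forms of degree $0$ or $-1$, then we define $T^t$ by
$\int T^t\mu\wedge\varphi=\pm\int\mu\wedge T\varphi$. The sign is $+$ in the first case and
$(-1)^{\deg\mu}$ in the second. With this convention,
\begin{equation}\label{dual}
\varphi\equiv\debar T\varphi+T\debar\varphi+P\varphi \mod \J
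\quad\Longrightarrow\quad
\mu=\debar T^t\mu+T^t\debar\mu+P^t\mu\ \text{ if }\J\mu=0.
\end{equation}

\subsection{Residue currents and weights}\label{res}
We recall the setting of \cite[Sections~2 and~3]{SK}, which builds on \cite{AI,AII,AW}. Choose a
pseudoconvex $M_1$ with $M'\Subset M_1\Subset M$, and a Hermitian free resolution
$(\hol(E_\bullet),f_\bullet)$ of $\hol/\J$ near $\overline{M}_1$ with $E_0$ the trivial line
bundle. It gives $E$-valued currents $U$ and $R=\sum R_k$, which are limits of smooth forms
$U^\epsilon$ and $R^\epsilon$. The current $R_k$ has bidegree $(0,k)$, it vanishes for
$k<\operatorname{codim}Y$, and $\J R=0$.

Let $\eta=\zeta-z$ and let $\delta_\eta$ be contraction with
$2\pi i\sum\eta_j\partial/\partial\eta_j$. A \emph{weight} on $M'_\zeta\times (M_1)_z$ is a smooth
form $G=\sum G_{j,j}$, in $d\eta$, $d\bar\zeta$ and $d\bar z$, such that
$(\delta_\eta-\debar)G=0$ and $G_{0,0}=1$ on the diagonal $\Delta$. If
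$B=\sum_{\ell=1}^N b\wedge(\debar b)^{\ell-1}$, where $b=\partial|\eta|^2/2\pi i|\eta|^2$, then
\begin{equation}\label{weight}
\debar(G\wedge B)_{N,N-1}=[\Delta]-G_{N,N},\qquad \debar G_{N,N}=0 .
\end{equation}
Fix a weight $g$ that is holomorphic in $\zeta$ and vanishes for $z$ outside a compact subset of
$M_1$. There are holomorphic Hefer forms $H$ such that
\begin{equation}\label{Geps}
G^\epsilon=\big(HR^\epsilon+f_1(z)HU^\epsilon\big)\wedge g
\end{equation}
is a weight; here $R^\epsilon$ and $U^\epsilon$ depend on $\zeta$. We have $\Pc=P^t$, where
\[
P\varphi(z)=\int_\zeta(HR\wedge g)_{N,N}\wedge\varphi(\zeta).
\]
On $(N,q)$-currents only $R_q$ contributes to $\Pc$. In particular $\Pc=0$ if
$q<\operatorname{codim}Y$.

\subsection{Ideals of smooth functions}\label{ideals}
Let $\E$ and $\A$ be the sheaves of complex-valued smooth and real analytic functions, and let
$\Fl_D\subset\E$ be the functions that are flat on a closed set $D$. We write $T_x\varphi$ for the
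Taylor series at $x$, and a hat for completion. We need the following classical results.

\smallskip\noindent
(M1) \cite[Chapter~VI, \S1]{Ma}. Let $Z$ and $D$ be closed real analytic sets, let
$\W=\Fl_D/\Fl_{D\cup Z}$, and let $\N\subset\A^r$ be coherent. A section $\varphi$ of $\W^r$ is in
$\N\W$ if and only if $T_x\varphi\in\widehat\N_x$ for all $x\in Z$. Consequently $\W$ is flat over
$\A$. The case $\W=\E$ is included. Since analytic sets are regularly separated,
\cite[Chapter~IV, \S4]{Ma}, a smooth function that is flat on $Z\cap D$ defines a section of $\W$,
with the same Taylor series along $Z$.

\smallskip\noindent
(M2) \cite[Theorem~VI.3.5]{Ma}. If $\varphi\in\E$ vanishes on a real analytic set $Z$, then
$T_x\varphi$ is in the completion of the ideal of germs in $\A_x$ that vanish on $Z$.

\smallskip\noindent
(W) Whitney's spectral theorem, \cite[Chapter~II]{Ma}. If at each point the $m$-jet of $\varphi$ is
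the $m$-jet of an element of a given ideal, then $\varphi$ is in the $C^m$-closure of the ideal.

\smallskip\noindent
(BM) \cite{BM}. If $\pi\colon\tilde Y\to M$ is a proper real analytic map from a manifold and its
image is an analytic set, then $\pi^*\E(M)$ is closed in $\E(\tilde Y)$.

\smallskip\noindent
(C) \cite{Ca}. If $A$ is an irreducible complex analytic germ with ideal $\J_A$, then the real
analytic germs that vanish on $A$ form the ideal $\J_A\A+\overline{\J}_A\A$.

\smallskip\noindent
(N) Noetherian operators, \cite{Bj}, \cite[Sections~1 and~2.1]{ANoe}. Near any compact subset of
$M$ there are pure-dimensional analytic sets $Y_i\subset Y$, the unions of the associated
varieties of $\J$ of each dimension, and finite sets $\mathscr L_i$ of holomorphic differential
operators, such that a germ $\phi\in\hol_x$ is in $\J_x$ if and only if $L\phi=0$ on $Y_i$ for all
$i$ and all $L\in\mathscr L_i$.

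\smallskip
The local form of (N) gives the stated one by Cartan's theorems, since the operators
$\hol/\J\to\hol_{Y_i}$ of bounded order form a coherent sheaf. As $\J$ is an ideal, we may and
will assume that each $\mathscr L_i$ is closed under commutators with the coordinate functions.

\subsection{Lifting of operators}\label{lift}
For the properties $(DN)$ and $(\Omega)$ of nuclear Fr\'echet spaces see
\cite[\S\S29--31]{MV}. The smooth functions with support in a fixed compact subset of a manifold
have $(DN)$, and $(DN)$ passes to closed subspaces. The property $(\Omega)$ passes to countable
products and to quotients. It holds for $\E(M)$, and for the smooth functions on $\mathbb R^n$
that are flat on a closed set with bounded complement, \cite{Ti}. (For the latter, cut off at
distance $\delta$ from the set and mollify at scale $\delta/4$.) We use the Vogt-Wagner splitting
theorem, \cite[\S30]{MV}, in the following form.

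\smallskip\noindent
(VW) Let $E\to E'$ be a continuous surjection of nuclear Fr\'echet spaces whose kernel has
$(\Omega)$. If $V$ is a nuclear Fr\'echet space with $(DN)$, then every continuous linear map
$V\to E'$ lifts to a continuous linear map $V\to E$.

\section{Integral operators for currents of a given order}\label{sec3}
By the Banach-Steinhaus theorem there is an integer $c_0$ such that, along a sequence
$\epsilon\to0$, the forms $U^\epsilon$ and $R^\epsilon$ converge as currents of order $c_0$ near
$\overline{M'}$. Fix $m$ and set $n=m+3N+c_0$.

Let $\theta=z-\zeta$. On $(0,*)$-forms in $(\zeta,z)$ let $\iota$ be the contraction with
$\iota\, d\bar\zeta_j=\bar\theta_j$ and $\iota\, d\bar\theta_j=0$, and let
$\mathcal L=\debar\iota+\iota\debar$. Then $\mathcal L$ is a derivation that commutes with $\debar$
and with holomorphic functions. For a test form $\varphi=\sum\varphi_I(\zeta)\,d\bar\zeta^I$ in
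$M'$ we put
\[
\Phi\varphi=\sum_{j=0}^n\frac{\mathcal L^j\varphi}{j!},\qquad
\Psi\varphi=\sum_{j=1}^n\frac{\iota\mathcal L^{j-1}\varphi}{j!}.
\]
Thus
\begin{equation}\label{PhiPsi}
\debar\Phi\varphi=\Phi\debar\varphi,\qquad
\Phi\varphi=\varphi(\zeta)+\debar\Psi\varphi+\Psi\debar\varphi .
\end{equation}
Since $\mathcal L\varphi_I=\sum\bar\theta_j\partial\varphi_I/\partial\bar\zeta_j$,
$\mathcal L\,d\bar\zeta_j=d\bar\theta_j$ and $\mathcal L\bar\theta_j=0$, the form $\Phi\varphi$ is
the part of degree at most $n$ in $(\bar\theta,d\bar\theta)$ of the formal series
\begin{equation}\label{series}
\sum_{I,\alpha}\frac{\partial_{\bar\zeta}^\alpha\varphi_I(\zeta)}{\alpha!}\,
\bar\theta^\alpha\,(d\bar\zeta+d\bar\theta)^I .
\end{equation}
In particular the pullback of $\Phi\varphi$ to $\Delta$ is $\varphi$. The terms of \eqref{series}
with $|\alpha|\leq n-N$ are not affected by the truncation, and they contain only the
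differentials $d\bar z=d\bar\zeta+d\bar\theta$. Let $\Phi'\varphi$ be the rest of $\Phi\varphi$,
that is, the terms with $|\alpha|>n-N$.

\begin{definition}
We let $\K_m=T_m^t$, where
\begin{equation}\label{T}
T_m\varphi(z)=\int_\zeta(HR\wedge g\wedge B)_{N,N-1}\wedge\Phi'\varphi
+\int_\zeta(HR\wedge g)_{N,N}\wedge\Psi\varphi .
\end{equation}
\end{definition}

If $|\alpha|>n-N$, then the coefficients of $\bar\theta^\alpha B$ are smooth for $\eta\neq0$ and
homogeneous of degree at least $n-3N+2=m+c_0+2$. Hence they are of class $C^{m+c_0+1}$. It follows
that \eqref{T} makes sense, that $T_m\varphi$ is of class $C^{m+1}$ with support in a fixed compact
subset of $M_1$, and that
\begin{equation}\label{est}
\|T_m\varphi\|_{C^{m+1}}\lesssim\|\varphi\|_{C^{n+c_0}} .
\end{equation}
Written out, the coefficients of $\K_m\mu$ are finite sums of terms
$\partial^\alpha_{\bar\zeta}\big(r(\zeta)\int_z k(\zeta,z)\wedge\mu(z)\big)$, where $|\alpha|\le n$,
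$r$ is a coefficient of $R$, and the kernel $k$ is of class $C^{m+c_0+1}$.

\begin{proof}[Proof of Theorem~\ref{explicit}]
The estimate \eqref{est} gives the statement about orders, with $c=3N+2c_0$. The maps $\Phi'$ and
$\Psi$ commute with holomorphic functions of $\zeta$, and $\J R=0$. Hence $T_m$ vanishes on
$\J\D$, which means that $\J\K_m\mu=0$ for every $\mu$.

From \eqref{weight} and \eqref{PhiPsi}, with $G=G^\epsilon$, we get
\begin{align*}
[\Delta]\wedge\Phi\varphi={}&\debar\big((G\wedge B)_{N,N-1}\wedge\Phi\varphi
+G_{N,N}\wedge\Psi\varphi\big)\\
&+(G\wedge B)_{N,N-1}\wedge\Phi\debar\varphi+G_{N,N}\wedge\Psi\debar\varphi
+G_{N,N}\wedge\varphi(\zeta).
\end{align*}
Now integrate in $\zeta$. The left-hand side gives $\varphi(z)$. The form $(G\wedge B)_{N,N-1}$
contains at most $N-1$ differentials $d\bar\zeta_j$, and $\Phi\varphi-\Phi'\varphi$ contains none.
We may therefore replace $\Phi$ by $\Phi'$ in both integrals that contain $B$. After this
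replacement $U^\epsilon$ and $R^\epsilon$ act on forms of class $C^{m+c_0+1}$ in $(\zeta,z)$, so
all the integrals converge in $C^{m+1}$ as $\epsilon\to0$. In view of \eqref{Geps},
\[
\varphi=\debar T_m\varphi+T_m\debar\varphi+P\varphi+f_1\psi,
\]
where $\psi$ is of class $C^m$ and has compact support. If $\mu$ has order at most $m$ and
$\J\mu=0$, then $\mu$ annihilates $f_1\psi$, and \eqref{hom} follows as in \eqref{dual}.
\end{proof}

Notice that the homotopy formula, for large $m$, shows that $\Pc$ commutes with $\debar$ on
$\Cu_\J$.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Otherwise $\Pi=\debar\K+\K\debar+\Pc$ is a continuous map $\Cu(M)\to\Cu_\J(M')$ that is just
restriction on $\Cu_\J(M)$. Take $a\in Y\cap M'$ and $0\neq h\in\J(M)$. The point masses
$\delta_x$, for $x$ close to $a$, form a bounded set. Hence there is an $s$ such that all
$\Pi\delta_x$ have order at most $s$ in a fixed neighborhood of $a$. They have support in
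$\{h=0\}$, so $\bar h^{s+1}\Pi\delta_x=0$ there. Taking limits of difference quotients we get
$\bar h^{s+1}\Pi\partial_{\bar z}^\alpha\delta_a=0$ near $a$ for all $\alpha$. But
$\J\partial_{\bar z}^\alpha\delta_a=0$, and so $\bar h^{s+1}\partial_{\bar z}^\alpha\delta_a=0$ for
all $\alpha$. This forces $h=0$.
\end{proof}

The next result is not used in the sequel. We refer to \cite[Section~2.1]{SK} for the calculus of
pseudomeromorphic currents. The operator $\check\K$ of \cite{SK} is
$\check\K\mu=\int_z(HR\wedge g\wedge B)_{N,N-1}\wedge\mu(z)$, where
$R\wedge B\wedge\mu=\lim_{\epsilon\to0}R^\epsilon\wedge(B\wedge\mu)$.

\begin{proposition}\label{PM}
If $\mu$ is pseudomeromorphic, then $\J\check\K\mu=0$.
\end{proposition}

\begin{proof}
We may assume that $\mu=\pi_*(\gamma\wedge\tau)$. Here $\pi$ is a holomorphic map from an open set
$X$ with coordinates $s$, $\gamma$ is a test form, and $\tau$ is the product of
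$\debar(1/s_1^{a_1}),\dots,\debar(1/s_r^{a_r})$ and of principal value factors in the other
variables. Let $B_\ell$ be the term of bidegree $(\ell,\ell-1)$ in $B$. On $M'\times X$ we form the
pseudomeromorphic current
$\sigma=\lim_{\epsilon\to0}R_k^\epsilon(\zeta)\wedge\big(B_\ell(\zeta,\pi(s))\wedge\tau(s)\big)$.
Since all products are limits of regularizations, $\check\K\mu$ is a sum of direct images of
smooth forms times such currents, with $k+\ell\le N$. Where $\zeta\neq\pi(s)$, $\sigma$ is a smooth
form times $R_k(\zeta)\otimes\tau(s)$. If $\phi$ is a section of $\J$, then $\phi(\zeta)\sigma$
thus has support in $\{\zeta=\pi(s),\ s_1=\dots=s_r=0\}$, which has codimension $N+r$. Its
antiholomorphic degree is $k+\ell-1+r<N+r$, so it vanishes by the dimension principle.
\end{proof}

\section{The sheaves $\F_k$}\label{sec4}
In this section and the next we allow ourselves to shrink $M$ a finite number of times, keeping
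$M_1\Subset M$. We can then assume that the analytic objects that occur are defined over a
neighborhood of $\overline M$.

\begin{definition}
With the notation in (N), $\F_k\subset\E$ is the sheaf of functions $\varphi$ such that
$\partial_{\bar z}^\alpha L\varphi=0$ on $Y_i$ for all $i$, all $L\in\mathscr L_i$, and all
$|\alpha|<k$.
\end{definition}

By Leibniz' rule $\F_k$ is an ideal that contains $\J\E$, and $\partial/\partial\bar z_j$ maps
$\F_k$ to $\F_{k-1}$. We get a complex $X^\bullet$ with a decreasing sequence of subcomplexes
$F_k^\bullet$, $k>N$, by setting
\[
X^q=\E^{0,q}/\J\E^{0,q},\qquad F_k^q=\F_{k-q}\E^{0,q}/\J\E^{0,q}.
\]
These are fine sheaves. By (M1) their sections over an open set form nuclear Fr\'echet spaces.
The aim of this section is to prove the following two propositions.

\begin{proposition}\label{topology}
\emph{(a)} For each open $U\subset M$, $\F_k(U)$ has $(\Omega)$.

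\emph{(b)} For each compact $K\subset M$, the space of sections of $\E/\F_k$ with support in $K$
has $(DN)$.

\emph{(c)} Each continuous seminorm on $X^q(M)$ vanishes on $F_k^q(M)$ if $k$ is large.
\end{proposition}

\begin{proposition}\label{proexact}
For each $k$ there is a $k'\geq k$ such that $H^q(F_{k'}^\bullet(U))\to H^q(F_k^\bullet(U))$ is
zero for all $q$ and all open $U\subset M$.
\end{proposition}

\subsection{Separation of branches}
We first stratify $M$ so that, along each stratum, the local branches of the $Y_i$ become global
analytic sets on a suitable cover.

\begin{lemma}\label{strata}
There is a finite chain of analytic sets
$M=\Sigma_0\supset\Sigma_1\supset\dots\supset\emptyset$ and, for each $j$, an $N$-dimensional
complex manifold $W$, a proper holomorphic map $\pi\colon W\to M$, and an analytic set
$D\subset W$ containing $\pi^{-1}\Sigma_{j+1}$, such that the following holds.
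\begin{enumerate}
\item[(i)] In $W\setminus D$ the map $\pi$ is locally biholomorphic, with fibers of bounded
cardinality.
\item[(ii)] $S=\pi^{-1}\Sigma_j\setminus D$ is a covering of $\Sigma_j\setminus\Sigma_{j+1}$ with a
constant finite number $d\geq1$ of sheets.
\item[(iii)] For each $i$ there is a finite, possibly empty, family $\mathfrak A_i$ of analytic
sets $A=\overline{A\setminus D}$ whose union equals $\pi^{-1}Y_i$ outside $D$. Each $A$ contains
$S$ and is irreducible at every point of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ take $W=M$ and $D=\Sigma_1=\bigcup Y_i$. Suppose that $\Sigma_j$ is chosen, $j\geq1$,
and let $Z$ be an irreducible component of it of maximal dimension. Let $\hat Y_i$ be the
normalization of $Y_i$, and let $\rho\colon\hat Y\to M$ be the finite map from their disjoint
union. Since $\hat Y$ is Stein, there is a holomorphic function $u$ on $\hat Y$ that separates the
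points in a generic fiber of $\rho$ over $Z$. Since $\rho$ is finite, there is a polynomial
$Q(x,t)$, monic in $t$ and with holomorphic coefficients, such that $Q(\rho(y),u(y))=0$.

Choose $\Sigma_{j+1}$ so that $Z^\circ=\Sigma_j\setminus\Sigma_{j+1}$ is a smooth and dense open
subset of $Z$ with these properties: $\rho^{-1}Z^\circ\to Z^\circ$ is a covering, $u$ separates its
fibers, and for $x\in Z^\circ$ the polynomial $Q(x,\cdot)$ has exactly $r$ distinct roots, with
fixed multiplicities $m_1,\dots,m_r$. This procedure ends after finitely many steps.

Consider the space of tuples $(x,Q_1,\dots,Q_r)$, where $Q_a$ is a monic polynomial of degree
$m_a$ and $Q_1\cdots Q_r=Q(x,\cdot)$. It is finite over $M$. On the set where the $Q_a$ are
pairwise coprime, that is, where the product of their resultants is non-zero, the projection to
$M$ is locally biholomorphic. Let $W$ be a desingularization of the closure of this set,
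isomorphic over the set itself. Let $D$ be the union of $\pi^{-1}\Sigma_{j+1}$ and the zero sets of
the resultants. Then (i) holds. At a point of $W\setminus D$ over $Z^\circ$ each $Q_a$ has exactly
one root, of multiplicity $m_a$. These points thus correspond to orderings of the roots, and (ii)
follows. By adding to $D$ the closures of all components of $S$ but one, we make $S$ connected.

Let $A_{i,a}$ be the closure of the set of $w\notin D$ such that $Q_a(u(y))=0$ for some
$y\in\hat Y_i$ over $\pi(w)$. It is analytic by the finite mapping theorem. If $(w,y)$ is such a
pair, then the other $Q_b(u)$ are non-zero at $(w,y)$. Hence $Q_a(u)$ vanishes in a neighborhood of
$(w,y)$ in $W\times_M\hat Y_i$. In the chart $\pi$, the germ of $A_{i,a}$ at $w$ is therefore the
union of the images of the irreducible germs $(\hat Y_i,y)$ for these $y$. If $w\in S$, then there
is at most one such $y$, because $u$ separates the fiber. Moreover, $A_{i,a}\cap S$ is open and
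closed in $S$, since $\rho$ is a covering over $Z^\circ$. We add to $D$ those $A_{i,a}$ that miss
$S$, and let $\mathfrak A_i$ consist of the sets $\overline{A_{i,a}\setminus D}$ for the others.
\end{proof}

We suppress the index $j$ on $W$, $\pi$, $D$ and $S$. Outside $D$ we use $\pi$ to identify germs
and differential operators on $W$ and on $M$. The lifted operators have at most poles along the
zero set of the Jacobian $J$ of $\pi$, which is contained in $D$. By \L ojasiewicz' inequality
they act continuously on $\Fl_D$. For $\psi\in\Fl_D$ we define the trace
$\pi_*\psi(x)=\sum\psi(w)$, where the sum is over $w\in\pi^{-1}(x)\setminus D$. It is smooth,
depends continuously on $\psi$, commutes with differential operators on $M$, and satisfies
\begin{equation}\label{trace}
T_x\pi_*\psi=\sum_{w\in\pi^{-1}(x)\setminus D}T_w\psi .
\end{equation}
Indeed, this is clear if $\psi$ vanishes near $D$. Such functions are dense in $\Fl_D$, and the
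general case follows from the bound on the fibers.

We let $\W=\Fl_D/\Fl_{D\cup\overline S}$. By (ii), $\overline S\cap D\subset\pi^{-1}\Sigma_{j+1}$.
Hence $\pi^*\varphi$ defines a section of $\W$ whenever $\varphi$ is flat on $\Sigma_{j+1}$, see
(M1).

\subsection{Semicoherent ideals}
We say that a family $\N$ of ideals $\N_x\subset\A_x$, $x\in M$, is \emph{semicoherent} if on each
of the spaces $W$ there is a coherent ideal sheaf $\N'\subset\A_W$ such that
$\N'_w\subset\N_{\pi(w)}$ for $w\notin D$, with equality for $w\in S$. We let
$\widetilde\N\subset\E$ be the sheaf of $\varphi$ such that $T_x\varphi\in\widehat\N_x$ for all $x$.
Its sections over an open set form a closed subspace of the smooth functions.

\begin{lemma}\label{semi}
If $\N$ is semicoherent and $U\subset M$ is open, then
$\widetilde\N(U)=\sum_j\pi_*\Gamma(\pi^{-1}U,\N'\Fl_D)$. In particular $\widetilde\N(U)$ has
$(\Omega)$.
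\end{lemma}

\begin{proof}
The inclusion $\supset$ follows from \eqref{trace}. Suppose that $\varphi\in\widetilde\N(U)$ is flat
on $\Sigma_{j+1}$. By (M1), $\pi^*\varphi$ defines a section of $\N'\W$, and a partition of unity
lifts it to a section $\psi$ of $\N'\Fl_D$. By \eqref{trace}, $\varphi-\pi_*\psi/d$ is flat on
$\Sigma_j$. Descending induction over $j$ gives the inclusion $\subset$.

Cover $\pi^{-1}U$ by a locally finite family of coordinate balls in each of which $\N'$ is finitely
generated. We see that $\widetilde\N(U)$ is the continuous image of a countable product of spaces
of functions that are flat on $D$ and vanish outside a ball. It thus has $(\Omega)$ by
Section~\ref{lift}.
\end{proof}

For coherent $\hol_W$-modules $\G$ and $\mathcal H$, let $\G\boxtimes\overline{\mathcal H}$ be the
restriction to the diagonal of the external tensor product on $W\times\overline W$. It is a
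coherent $\A$-module, and $\boxtimes$ is exact in each factor.

Let $\I_{i,x}$ be the ideal of germs in $\A_x$ that vanish on $Y_i$. By (C) and
Lemma~\ref{strata}(iii) the family $\I_i$ is semicoherent, with
\[
\I_i'=\bigcap_{A\in\mathfrak A_i}(\J_A\A+\overline\J_A\A).
\]
By (M2), $\widetilde\I_i$ is the ideal of smooth functions that vanish on $Y_i$. Notice that $J$ is
a non-zero divisor on each $\hol_A$. Hence $|J|^2$ is a non-zero divisor on each
$\hol_A\boxtimes\overline\hol_A$, and thus on $\A/\I_i'$.

Fix $k$, and list the operators $\partial^\alpha_{\bar z}L$ in the definition of $\F_k$ as
$\Lambda_1,\dots,\Lambda_r$, by increasing order. Let $Y_{i(l)}$ be the set that belongs to
$\Lambda_l$. For any smooth $\psi$,
\begin{equation}\label{leibniz}
\Lambda_l(\psi\varphi)=\psi\Lambda_l\varphi+\sum_{l'<l,\ i(l')=i(l)}\psi_{l'}\Lambda_{l'}\varphi,
\end{equation}
where the $\psi_{l'}$ are linear combinations of derivatives of $\psi$. Set $\N_{0,x}=\A_x$ and
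\[
\N_{l,x}=\ker\big(\Lambda_l\colon\N_{l-1,x}\to\A_x/\I_{i(l),x}\big),\qquad
\mathcal M_{l,x}=\Lambda_l\N_{l-1,x}+\I_{i(l),x}.
\]
The map here is $\A_x$-linear by \eqref{leibniz}, so these are ideals. On $W$ we define $\N_l'$ and
$\mathcal M_l'$ in the same way, using $\I_i'$, and locally using $|J|^{2a}\Lambda_l$ with $a$ so
large that there are no poles. The maps are $\A$-linear also at points of $D$, since $|J|^2$ is a
non-zero divisor modulo $\I_i'$. It follows by induction that $\N_l'$ and $\mathcal M_l'$ are
coherent, and that $\N_l$ and $\mathcal M_l$ are semicoherent.

\begin{proof}[Proof of Proposition~\ref{topology}]
Completion is exact. Hence the map that $\Lambda_l$ induces from $\widehat\N_{l-1,x}$ to formal
series modulo $\widehat\I_{i(l),x}$ has kernel $\widehat\N_{l,x}$ and image
$\widehat{\mathcal M}_{l,x}/\widehat\I_{i(l),x}$. Therefore
\[
\widetilde\N_l=\{\varphi\in\widetilde\N_{l-1};\ \Lambda_l\varphi=0\text{ on }Y_{i(l)}\}.
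\]
In particular $\F_k=\widetilde\N_r$, and (a) follows from Lemma~\ref{semi}.

For (b) we first claim that
\begin{equation}\label{range}
\Lambda_l\widetilde\N_{l-1}(M)+\widetilde\I_{i(l)}(M)=\widetilde{\mathcal M}_l(M).
\end{equation}
We have just seen the inclusion $\subset$. By \eqref{leibniz} and a partition of unity, each
section of $\mathcal M_l'\Fl_D$ is of the form $\Lambda_l\psi+\psi'$, with $\psi$ in
$\N'_{l-1}\Fl_D$ and $\psi'$ in $\I'_{i(l)}\Fl_D$. The inclusion $\supset$ now follows from
Lemma~\ref{semi} by taking traces.

Let $\E(Y_i)=\E(M)/\widetilde\I_i(M)$ and
$\Pi_l=(\Lambda_1,\dots,\Lambda_l)\colon\E(M)\to\prod_{l'\le l}\E(Y_{i(l')})$. We show by induction
that $\Pi_l$ has closed range. Suppose that $\Pi_l\varphi_n$ converges. Since $\Pi_{l-1}$ has closed
range and kernel $\widetilde\N_{l-1}(M)$, the open mapping theorem lets us write
$\varphi_n=\varphi_n'+\varphi_n''$, where $\varphi_n'$ converges and
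$\varphi_n''\in\widetilde\N_{l-1}(M)$. Then $\Lambda_l\varphi_n''$ converges in $\E(Y_{i(l)})$. The
right-hand side of \eqref{range} is closed, so the limit is $\Lambda_l\varphi''$ for some
$\varphi''\in\widetilde\N_{l-1}(M)$. This completes the induction.

By (BM), $\E(Y_i)$ is a closed subspace of the smooth functions on a desingularization of $Y_i$.
Thus $\Pi_r$ identifies $\E(M)/\F_k(M)$ with a closed subspace of the smooth functions on a manifold
that is proper over $M$. Sections with support in $K$ correspond to functions with support over
$K$, and (b) follows.

For (c), expand a germ in $\N_{r,x}$ as $\sum\phi_\alpha(z)(\bar z-\bar x)^\alpha$. Apply (C) to the
branches of $Y_i$ at $x$ and set $\bar z=\bar x$. We find that $L\phi_\alpha=0$ on $Y_i$ for
$L\in\mathscr L_i$ and $|\alpha|<k$. Hence $\phi_\alpha\in\J_x$ for $|\alpha|<k$. It follows that
every $(k-1)$-jet of a function in $\F_k$ is the jet of a function in $\J\E$. By (W), the quotient
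seminorms that come from $C^m$-seminorms with $m<k$ vanish on $\F_k/\J\E$.
\end{proof}

\subsection{The $\debar$-equation in $\F_k$}
Fix one of the spaces $W$. For an analytic set $Z\subset W$, let $\J_Z^{(k)}$ be the sheaf of
holomorphic functions that vanish to order at least $k$ at every point of $Z$. It is coherent,
being obtained by taking successive kernels as above. Clearly
$\J^{(k)}_{Z\cup Z'}=\J_Z^{(k)}\cap\J_{Z'}^{(k)}$. If $\mathfrak a$ is a coherent ideal with zero
set $Z$, then (N) shows that locally $\J_Z^{(k')}\subset\mathfrak a$ for large $k'$. In particular,
for each $k$ there is locally a $k'$ such that
\begin{equation}\label{AR}
\J_{Z\cap Z'}^{(k')}\subset\J_Z^{(k)}+\J_{Z'}^{(k)}\subset\J^{(k)}_{Z\cap Z'} .
\end{equation}

By a \emph{tower} we mean a decreasing sequence of coherent subsheaves $\R_k$ of some
$\G\boxtimes\overline\hol$ such that each $\partial/\partial\bar w_j$ maps $\R_k$ to $\R_{k-1}$, or a
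quotient of two such sequences. A tower gives $\debar$-complexes $\W(\R_k)$ with
$\W^{0,q}\otimes_\A\R_{k-q}$ in degree $q$. We call the tower \emph{negligible} if every point has a
neighborhood in which the following holds: for each $k$ there is a $k'$ such that
$\W(\R_{k'})\to\W(\R_k)$ is zero on the cohomology sheaves.

Since $\W$ is flat, a short exact sequence of towers gives short exact sequences of complexes. So if
two of the three towers are negligible, then the third is as well. Moreover, a tower is negligible
if it is cofinal with a negligible one, or if for each $k$ some map $\R_{k'}\to\R_k$ is zero.

\begin{lemma}\label{bfunction}
If $\G$ is coherent and $Z$ is an analytic set containing $S$, then the tower
$\G\boxtimes\overline{\J_Z^{(k)}}$ is negligible.
\end{lemma}

\begin{proof}
The statement is local. By taking a finite free resolution we may assume that $\G=\hol$. If $Z$ is
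defined by $r>1$ equations, write $Z=Z'\cap Z''$, where $Z''$ is defined by one equation and $Z'$ by
$r-1$. Then $Z'\cup Z''$ is also defined by $r-1$ equations. The exact sequence
\[
0\to\J^{(k)}_{Z'\cup Z''}\to\J^{(k)}_{Z'}\oplus\J^{(k)}_{Z''}\to\J^{(k)}_{Z'}+\J^{(k)}_{Z''}\to0
\]
and \eqref{AR} thus reduce us to the case $Z=\{h=0\}$, $h\neq0$. We may then replace $\J_Z^{(k)}$ by
$h^k\hol$.

Let $O$ be the ring of functions that are holomorphic near a small closed polydisc, and let
$\mathcal D=O[\partial_1,\dots,\partial_N]$. The ring $O$ is Noetherian, \cite{Fr}, and hence so is
$\mathcal D$. On a small enough polydisc there is a functional equation $b(s)h^s=Q(s)h^{s+1}$, with
$b$ a non-zero polynomial and $Q\in\mathcal D[s]$, \cite{Ka}. It shows that $O[1/h]$ is finitely
generated over $\mathcal D$. Let $\mathcal P\to O[1/h]$ be a resolution by finitely generated free
$\mathcal D$-modules.

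Let $\mathbf W$ be the space of sections of $\W$ over an open subset of the polydisc. It is a
$\mathcal D$-module if we let an operator act as its complex conjugate. Multiplication by $\bar h$ is
injective on $\mathbf W$. Since $h$ vanishes on $\overline S$, any series $\sum\bar h^nv_n$ converges
as a Whitney field, and $\bigcap_n\bar h^n\mathbf W=0$. Therefore the map
$(u_n)\mapsto(u_n-\bar hu_{n+1})$ is bijective on $\mathbf W^{\mathbb N}$. By the standard two-term
free resolution of $O[1/h]$ over $O$, this says that $\Ext_O^i(O[1/h],\mathbf W)=0$ for all
$i\geq0$.

Now let $C_\infty$ be the Spencer resolution of $O[1/h]$, whose term in degree $-q$ is
$\mathcal D\otimes_O(O[1/h]\otimes\Lambda^q\C^N)$. As $\mathcal D$ is free over $O$, all
$\Ext^i_{\mathcal D}(-,\mathbf W)$ vanish on these terms. Hence they vanish on $O[1/h]$, which means
that
\begin{equation}\label{acyclic}
\Hom_{\mathcal D}(\mathcal P,\mathbf W)\ \text{ is exact.}
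\end{equation}
Let $C_k\subset C_\infty$ be the subcomplex obtained by replacing $O[1/h]$ by $h^{q-k}O$ in degree
$-q$. Its terms are free of finite rank, $C_\infty=\bigcup C_k$, and
$\Hom_{\mathcal D}(C_k,\mathbf W)$ is the $\debar$-complex with $\bar h^{k-q}\mathbf W^{0,q}$ in
degree $q$.

Choose chain maps $\alpha\colon C_k\to\mathcal P$ and $\beta\colon\mathcal P\to C_\infty$ that are
compatible with the augmentations to $O[1/h]$. Then $\beta\alpha$ is homotopic to the inclusion of
$C_k$. Since $C_\infty$ is bounded and the terms of $\mathcal P$ and $C_k$ are finitely generated,
both $\beta$ and the homotopy take values in some $C_{k'}$. This $k'$ does not depend on
$\mathbf W$. Thus $\Hom_{\mathcal D}(C_{k'},\mathbf W)\to\Hom_{\mathcal D}(C_k,\mathbf W)$ is
homotopic to a map that factors through the exact complex \eqref{acyclic}.
\end{proof}

The argument in the next lemma is modeled on Deligne's extension by zero for coherent sheaves,
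\cite{De}.

\begin{lemma}\label{lattice}
Let $\G_1,\dots,\G_t$ be coherent subsheaves of $\G$ with zero intersection, and let
$A_1,\dots,A_t$ be analytic sets containing $S$. Then the tower
\[
\R_k=\bigcap_{a=1}^t\big(\G_a\boxtimes\overline\hol+\G\boxtimes\overline{\J^{(k)}_{A_a}}\big)
\]
is negligible.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,t\}$ set $A_I=\bigcap_{a\in I}A_a$ and $\G_I=\bigcap_{a\in I}\G_a$, with
$A_\emptyset=W$ and $\G_\emptyset=\G$. List all subsets as $I_1,I_2,\dots$ by decreasing
cardinality. Set $Z_0=\emptyset$ and $Z_l=Z_{l-1}\cup A_{I_l}$. The last $Z_l$ is $W$, so the
sheaves $\R_{k,l}=\R_k\cap(\G\boxtimes\overline{\J_{Z_l}^{(k)}})$ form a finite filtration of $\R_k$
ending with $0$. It suffices to show that for fixed $l$ the tower
$\mathcal S_k=\R_{k,l-1}/\R_{k,l}$ is negligible.

Write $I=I_l$ and $\mathcal H_k=\J^{(k)}_{Z_{l-1}}/\J^{(k)}_{Z_l}$, so that
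$\mathcal S_k\subset\G\boxtimes\overline{\mathcal H}_k$. Let $a\in I$. The image of $\R_{k,l-1}$ in
$(\G/\G_a)\boxtimes\overline\hol$ lies in
$(\G/\G_a)\boxtimes\overline{\J^{(k)}_{A_a\cup Z_{l-1}}}$, and $A_a\cup Z_{l-1}\supset Z_l$. Hence
$\mathcal S_k$ maps to zero in $(\G/\G_a)\boxtimes\overline{\mathcal H}_k$. This holds for all
$a\in I$, and so $\mathcal S_k\subset\G_I\boxtimes\overline{\mathcal H}_k$.

Next, let $Z=Z_{l-1}\cup\bigcup_{a\notin I}A_a$. Then
$\G_I\boxtimes\overline{\J_Z^{(k)}}\subset\R_{k,l-1}$. For $a\notin I$ we have
$A_a\cap A_I\subset Z_{l-1}$, and hence $Z\cap Z_l=Z_{l-1}$. By \eqref{AR}, for large $k'$ the image
of $\G_I\boxtimes\overline{\mathcal H}_{k'}$ in $\G_I\boxtimes\overline{\mathcal H}_k$ is therefore
contained in $\mathcal S_k$. The quotient tower
$(\G_I\boxtimes\overline{\mathcal H}_k)/\mathcal S_k$ is thus negligible.

Finally, $\G_I\boxtimes\overline{\mathcal H}_k$ is negligible. For $l=1$ it is zero. For $l>1$ both
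$Z_{l-1}$ and $Z_l$ contain $S$, and Lemma~\ref{bfunction} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proexact}]
Write $\N'(k)$ for the sheaf $\N'_r$ on $W$ that corresponds to $\F_k$. For $A\in\mathfrak A_i$, let
$\mathcal Q_A$ be the ideal of $\phi\in\hol_W$ such that $L\phi=0$ on $A\setminus D$ for all
$L\in\mathscr L_i$. We claim that
\begin{equation}\label{ident}
\N'(k)=\bigcap_A\big(\mathcal Q_A\A+\overline{\J_A^{(k)}}\A\big),
\end{equation}
where $A$ runs through all the families $\mathfrak A_i$. Indeed, imposing the conditions $L\phi=0$
one at a time, by increasing order, gives a coherent filtration of $\hol/\mathcal Q_A$. Its
quotients are embedded in $\hol_A$ by the operators $J^aL$. The operators $J^a\partial_z^\alpha$,
$|\alpha|<k$, do the same for $\hol/\J_A^{(k)}$. By the exactness of $\boxtimes$, the product
filtration of $(\hol/\mathcal Q_A)\boxtimes\overline{(\hol/\J_A^{(k)})}$ has quotients that are
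embedded in $\hol_A\boxtimes\overline\hol_A$ by the operators $|J|^{2a}\partial_{\bar z}^\alpha L$.
The common kernel of these operators, as maps $\A\to\hol_A\boxtimes\overline\hol_A$, is thus the
ideal that appears in \eqref{ident}. This proves the claim.

Let $\J'=\bigcap_A\mathcal Q_A$. By (N) it equals $\pi^*\J$ outside $D$. By \eqref{ident} and
Lemma~\ref{lattice}, with $\G=\hol/\J'$ and the subsheaves $\mathcal Q_A/\J'$, the tower
$\R_k=\N'(k)/\J'\A$ is negligible. Since $\pi^{-1}\overline M$ is compact, $k'$ can be chosen
uniformly on $W$. The complexes $\W(\R_k)$ consist of fine sheaves in degrees $0,\dots,N$. By the
hypercohomology spectral sequence, a composition of $N+1$ maps that are zero on the cohomology
sheaves is zero on the cohomology of sections over any open set. So for each $k$ there is a $k'$ such
that, over any open subset of $W$, each cycle in $\W(\R_{k'})$ is a boundary in $\W(\R_k)$.

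Now let $\varphi\in\F_{k'-q}\E^{0,q}(U)$ with $\debar\varphi\in\J\E^{0,q+1}$, and suppose that
$\varphi$ is flat on $\Sigma_{j+1}$. By (M1), $\pi^*\varphi$ defines a cycle in $\W(\R_{k'})$ over
$\pi^{-1}U$. Hence there are sections $\psi$ of $\N'(k-q+1)\Fl_D^{0,q-1}$ and $\psi'$ of
$\J'\Fl_D^{0,q}$ such that $\pi^*\varphi-\debar\psi-\psi'$ is flat on $S$. We take traces of forms
coefficientwise in the frame $d\bar z$. Then $\pi_*\psi$ has coefficients in $\F_{k-q+1}$, and
$\pi_*\psi'$ has coefficients in $\J\E$ by \eqref{trace} and (M1). The form
$\varphi-(\debar\pi_*\psi+\pi_*\psi')/d$ represents the same class as $\varphi$ in
$H^q(F_k^\bullet(U))$, and it is flat on $\Sigma_j$. There are finitely many $j$ and $\Sigma_0=M$, so
the proposition follows by descending induction.
\end{proof}

\section{A parametrix and proof of Theorem~\ref{main} and Corollary~\ref{global}}
Fix an open set $M_2$ with $M_1\Subset M_2\Subset M$. Let $V^\bullet$ be a complex of nuclear
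Fr\'echet spaces with $(DN)$, in degrees $0,\dots,N$. If $F^\bullet$ is one of our complexes of
sheaves, we let $\Hom_c(V,F)$ be the complex of continuous linear maps $V^\bullet\to F^\bullet(M)$
whose values all have support in one compact subset of $M_2$. Its differential $\delta$ is the
graded commutator with the differentials.

\begin{lemma}\label{param}
For each $k$ there is a $k'$, independent of $V$, such that every cycle in $\Hom_c(V,F_{k'})$ is a
boundary in $\Hom_c(V,F_k)$.
\end{lemma}

\begin{proof}
First let $V$ be a single space, let $U\subset M$ be open, and let $\theta\colon V\to F_{k'}^q(U)$
satisfy $\debar\theta=0$. We choose $k\le k_1\le k'$ so that Proposition~\ref{proexact} applies to
both steps. Let $E$ be the image of
\[
\{(v,u)\in V\times F_{k_1}^{q-1}(U);\ \debar u=\theta v\}\times F_k^{q-2}(U)
\]
under the map $(v,u,\omega)\mapsto(v,u+\debar\omega)$, with the quotient topology. The projection
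$E\to V$ is onto. Its kernel is $\debar F_k^{q-2}(U)$, since cycles in $F_{k_1}^{q-1}(U)$ are
boundaries in $F_k^\bullet(U)$. By Proposition~\ref{topology}(a) and the open mapping theorem the
kernel has $(\Omega)$. By (VW) the projection has a continuous linear right inverse. Its second
component is a map $\sigma\colon V\to F_k^{q-1}(U)$ with $\debar\sigma=\theta$.

Suppose now that $U=M$ and that the values of $\theta$ have support in a compact set
$K\subset M_2$. With a larger $k'$ we can apply the above twice. We get $\theta=\debar\sigma$ in $M$,
and $\sigma=\debar\sigma'$ in $M\setminus K$. If $\chi\in\D(M_2)$ is $1$ near $K$, then
$\sigma-\debar((1-\chi)\sigma')$ is a solution with support in $\operatorname{supp}\chi$.

Finally, let $V$ be a complex and $\theta$ a cycle. If $\theta$ vanishes on $V^q$ for $q>s$, then
$\debar\theta=0$ on $V^s$. By the above we can subtract a boundary so that it vanishes on $V^s$ as
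well, at the cost of passing to a smaller index. After $N+1$ steps nothing remains.
\end{proof}

\begin{proposition}\label{parametrix}
There are an integer $m$ and continuous linear maps
$h,Q\colon\D^{0,\bullet}(M_1)\to\D^{0,\bullet}(M)$, of degrees $-1$ and $0$, that preserve $\J\D$
and satisfy
\[
\varphi\equiv\debar h\varphi+h\debar\varphi+Q\varphi\mod\J\D .
\]
Moreover, $Q$ is continuous with respect to the $C^m$-norm on $\D^{0,\bullet}(M_1)$.
\end{proposition}

\begin{proof}
Let $K=\overline M_1$. Let $X_K^\bullet$ and $V_k^\bullet$ be the complexes of sections with support
in $K$ of $X^\bullet$ and of $X^\bullet/F_k^\bullet$. There are natural chain maps
$X_K\to V_{k+1}\to V_k$, which we omit from the notation. By Proposition~\ref{topology}(b) the spaces
$V_k^q$ have $(DN)$. By Lemma~\ref{param} there is a non-decreasing function $j(k)\le k$, defined
for large $k$ and tending to infinity, such that cycles in $\Hom_c(V,F_k)$ are boundaries in
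$\Hom_c(V,F_{j(k)})$.

\smallskip
\emph{Step 1. The inclusion $X_K\to X(M)$ is homotopic to a chain map that factors through some
$V_k$.} By (VW) and Proposition~\ref{topology}(a), the inclusion $V_k\to(X/F_k)(M)$ lifts to a map
$e_k\colon V_k\to X(M)$ of degree $0$. After multiplication by a cutoff function,
$e_k\in\Hom_c(V_k,X)$. Then $\delta e_k$ is a cycle in $\Hom_c(V_k,F_k)$, so
$\delta e_k=\delta e_k'$ for some $e'_k\in\Hom_c(V_k,F_{j(k)})$. Thus $\Theta_k=e_k-e_k'$ is a chain
map that agrees with the inclusion modulo $F_{j(k)}$. It follows that $\Theta_{k+1}-\Theta_k$ is a
cycle in $\Hom_c(V_{k+1},F_{j(k)})$, and hence
\[
\Theta_{k+1}-\Theta_k=\delta h_k,\qquad h_k\in\Hom_c(V_{k+1},F_{j(j(k))}),
\]
for all $k\geq k_0$, say. Consider these operators on $X_K$. By Proposition~\ref{topology}(c), a
given continuous seminorm on $X(M)$ vanishes on the range of $h_k$ for all but finitely many $k$.
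Hence $\sum_{k\geq k_0}h_k$ converges to a continuous operator, whose values have support in
$\overline M_2$. For the same reason $\Theta_k$ tends to the inclusion. The inclusion is therefore
equal to $\Theta_{k_0}+\delta\sum_{k\ge k_0} h_k$.

\smallskip
\emph{Step 2. The map $\Theta=\Theta_{k_0}$ is homotopic to a smoothing map.} Take a free resolution
$(\hol(E_\bullet),f)$ of $\hol/\J$ in $M$, of length $s$. Let $C$ be the total complex of
$\E^{0,\bullet}(E_\bullet)$, with differential $\debar+f$, where $f$ is taken to anticommute with
$\debar$. Let $\varpi\colon C\to X$ be the augmentation. By flatness the sequence
\[
0\to\E^{0,q}(M,E_s)\to\dots\to\E^{0,q}(M,E_0)\to X^q(M)\to0
\]
is exact, and so all its kernels have $(\Omega)$. By (VW) and multiplication by cutoff functions, it
remains exact when we apply $\Hom_c(V_{k_0}^{q'},-)$. Hence
$\Hom_c(V_{k_0},C)\to\Hom_c(V_{k_0},X)$ is a surjective quasi-isomorphism, and
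$\Theta=\varpi\widetilde\Theta$ for some chain map $\widetilde\Theta\in\Hom_c(V_{k_0},C)$.

Let $\beta$ be convolution with the Bochner-Martinelli kernel, cut off to a small neighborhood of the
origin, acting coefficientwise on $C$. Then $\debar\beta+\beta\debar=1-\gamma$, where $\gamma$ is
convolution with a test form. The chain map
\[
\Gamma=1-\delta\beta=\gamma-(f\beta+\beta f)
\]
is homotopic to the identity, and hence so is $\Gamma^{s+1}$. The operator $f\beta+\beta f$ lowers
the index of $E_\bullet$, so each non-zero term in the expansion of $\Gamma^{s+1}$ contains a factor
$\gamma$. Thus $\Gamma^{s+1}$ maps compactly supported continuous forms continuously to smooth ones.
If the cutoff is small enough, then all supports stay in a compact subset of $M$.

\smallskip
We conclude that the inclusion $X_K\to X(M)$ equals
$\varpi\Gamma^{s+1}\widetilde\Theta+\delta h'$, for a continuous $h'$ whose values have support in a
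fixed compact subset of $M$. Let $\D^{0,\bullet}(K)$ be the smooth forms with support in $K$. We let
$Q$ be the $E_0$-component of $\Gamma^{s+1}\widetilde\Theta$, composed with
$\D^{0,\bullet}(K)\to X_K$. Since $\widetilde\Theta$ is continuous, there is an $m$ such that
$\|\widetilde\Theta\varphi\|_{C^0}\lesssim\|\varphi\|_{C^m}$, and this gives the last statement. The
space $\D^{0,\bullet}(K)$ has $(DN)$ and $\J\E(M)$ has $(\Omega)$. By (VW) and a cutoff, the
composition of $h'$ with $\D^{0,\bullet}(K)\to X_K$ therefore lifts to a map $h$ into
$\D^{0,\bullet}(M)$. By construction $h$ and $Q$ preserve $\J\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{parametrix} and \eqref{dual}, the operators $h^t,Q^t\colon\Cu(M)\to\Cu(M_1)$
preserve $\Cu_\J$, and for $\mu\in\Cu_\J(M)$ we have
\begin{equation}\label{par}
\mu=\debar h^t\mu+h^t\debar\mu+Q^t\mu\quad\text{in }M_1 .
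\end{equation}
In particular $Q^t$ commutes with $\debar$ on $\Cu_\J$. Moreover, $Q^t\mu$ has order at most $m$ for
every current $\mu$. Recall that $\K_m$ and $\Pc$ act on currents in $M_1$, and set
\[
\K=h^t+\K_mQ^t-\Pc h^t .
\]
Since $Q$ extends to compactly supported forms of class $C^m$, this is the transpose of the
continuous operator $h+QT_m-hP$ on test forms. Thus $\K$ is continuous, and it preserves $\Cu_\J$.

If $\J\mu=0$, then Theorem~\ref{explicit} applied to $Q^t\mu$, and $\Pc$ applied to \eqref{par},
give
\begin{align*}
Q^t\mu&=\debar\K_mQ^t\mu+\K_mQ^t\debar\mu+\Pc Q^t\mu,\\
\Pc Q^t\mu&=\Pc\mu-\debar\Pc h^t\mu-\Pc h^t\debar\mu
\end{align*}
in $M'$. Inserting these in \eqref{par} we obtain \eqref{hom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Let $E$ be the space of $\debar$-closed currents in $\Cu_\J^{p,\kappa}(M)$. Locally $\nu=\Pc\mu$ by
\cite[Theorem~1.1]{SK}. By its uniqueness, $\nu$ is therefore globally defined, and it depends
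continuously and linearly on $\mu$.

Let $\mathscr S^q$ be the fine sheaf whose sections over $U$ are the continuous linear maps
$E\to\Cu_\J^{p,q}(U)$. Since $\Pc=0$ in degrees less than $\kappa$, Theorem~\ref{main}, applied in
coordinate balls, shows that
\[
0\to\mathscr S^0\to\dots\to\mathscr S^{\kappa-1}\to\debar\mathscr S^{\kappa-1}\to0
\]
is exact. It also shows that $\mu\mapsto\mu-\nu$ is a global section of the sheaf
$\debar\mathscr S^{\kappa-1}$. The $\mathscr S^q$ are fine, so the sequence of global sections is
exact as well. A preimage of this section in $\mathscr S^{\kappa-1}(M)$ is the required map
$\mu\mapsto\tau$.
\end{proof}

\end{document}
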